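# Breakdown of the beta degree distribution in bipartite networks without multiple edges: an analytical study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider bipartite networks with $N$ fixed bottom nodes, in which each new top node attaches preferentially to $\mu$ distinct bottom nodes. For the linear kernel and $\mu/N\to0$ we derive the limiting degree distribution on every time scale. At long times it is a Möbius transform of a gamma law, controlled by one variable $s$ that grows logarithmically in time. The known beta approximation is asymptotically correct if and only if $s\to0$. For every finite $N$ and every power-law kernel, we prove that the edges end up evenly shared among a core of bottom nodes. We determine exactly which core sizes occur, including at the critical exponents.

---

In a bipartite network every edge joins a *top* node to a *bottom* node. In many examples the bottom nodes form a fixed inventory and the top nodes are combinations of its items. Genes are built from codons, languages from phonemes, and train routes from stations. Some of these combinations may repeat an item. Others, such as the phoneme inventory of a language, are sets, and the network then has no multiple edges.

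Peruani, Choudhury, Mukherjee and Ganguly [1] solved the growth of such networks when edges arrive one at a time. For $\mu$ edges arriving in parallel they gave an approximation that tends to a beta distribution. Choudhury *et al.* [2] found the exact recursion for parallel attachment with replacement, and singled out attachment without replacement as the rule appropriate to sets. A later study compares both rules analytically and by simulation [3]; we could consult only its abstract. The rule with replacement is a Pólya urn with multiple drawings, for which limit theorems are available [4,5]. In that literature, drawing "without replacement" refers to balls, so a colour can still be drawn twice. We know of no limit theorem for the degrees when the $\mu$ nodes must be distinct.

In this work we provide such theorems. Result 1 replaces the beta approximation by an explicit law that is asymptotically exact at all times. Result 2 gives the long-time phase diagram for any finite network and any power-law kernel. Result 3 gives the width of the distribution. The closest precedent for Result 2 is the localization theorem of Benaïm, Raimond and Schapira for a reinforced walk on a complete graph [6], and we follow their general plan. Their equilibrium equations are explicit. Ours involve order statistics and require a new concavity inequality, and the critical exponents need a separate argument.

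## The growth model

The bottom nodes $i=1,\dots,N$ start with degrees $k_i=0$. At each time step a top node arrives and selects $\mu$ of them one after another, where $2\le\mu<N$. Each selection is made among the nodes not yet selected, with probability proportional to

$$w_i=(\gamma k_i+1)^\alpha ,\qquad \gamma>0,\ \alpha>0. \tag{1}$$

Degrees are updated after all $\mu$ selections. For $\alpha=1$ this is the parallel attachment of [1], with any duplicate edge redrawn. We write $a=1/\gamma$ and $\rho=\mu/N$.

Equivalently, each node carries an independent exponential clock of rate $w_i$, and the first $\mu$ clocks to ring are selected. The probability $\pi_i(w)$ that $i$ is selected is unchanged when all weights are rescaled, and

$$h_i:=\frac{\pi_i}{w_i}=\int_0^\infty e^{-w_iu}\,P(\text{fewer than }\mu\text{ other clocks ring before }u)\,du. \tag{2}$$

Let $T_{ij}$ be the time of the $(\mu-1)$-th ring among the clocks other than $i$ and $j$. The part of eq. (2) in which exactly $\mu-1$ of these clocks have rung is symmetric in $i$ and $j$. Hence

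$$h_i-h_j=(w_j-w_i)\kappa_{ij},\qquad \kappa_{ij}=E\int_0^{T_{ij}}\frac{e^{-w_iu}-e^{-w_ju}}{w_j-w_i}\,du>0 . \tag{3}$$

Heavy nodes are thus selected less than proportionally, a known feature of successive sampling [7].

## Evolution equation

Put $\tau_t=t+a/\rho$ and $x_i=(k_i+a)/\tau_t$. Then $x$ lies in $D=\{x\in[0,1]^N:\sum_i x_i=\mu\}$. If $I_i$ indicates that $i$ is selected in the next step, then

$$x(t+1)=x(t)+\frac{F(x(t))+\xi(t+1)}{\tau_{t+1}},\qquad F(x)=\pi(x^\alpha)-x,\quad \xi=I-\pi . \tag{4}$$

The noise $\xi$ is bounded and has conditional mean zero. On $D$ the $\mu$-th largest coordinate is at least $1/N$, so the denominators of all selection probabilities are bounded below. Each $h_i$ is therefore a positive smooth function of $w=x^\alpha$, up to the boundary of $D$.

## Exact solution for large networks

Let $\alpha=1$, and let $G$ be a gamma variable with shape $a$ and mean 1. Define

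$$s_t=\varepsilon\ln(1+\gamma\rho t),\qquad \varepsilon=\frac{\mu-1}{2N}, \tag{5}$$

$$X_s=\frac{G/(1+cG)}{E[G/(1+cG)]},\qquad\text{where } c\ge0 \text{ solves } E\ln(1+cG)=s . \tag{6}$$

Thus $X_0=G$. We set $X_\infty=1$.

**Result 1.** *Fix $\gamma$ and let $N\to\infty$, with $\mu$ and $t$ depending on $N$ and $\rho\to0$.*

*(i) If $\rho t\to\sigma<\infty$, the empirical distribution of the degrees converges in probability to the Poisson mixture with random mean $\sigma G$.*

*(ii) If $\rho t\to\infty$ and $s_t\to s\in[0,\infty]$, the empirical distribution of $k_i/(\rho t)$ converges weakly, in probability, to the law of $X_s$.*

Every sequence of times has a subsequence of one of these two kinds.

For the derivation, put $n_t=a+\rho t$ and $y_i=(k_i+a)/n_t\le1/\rho$, and use the $y_i$ as clock rates. Brackets denote averages over nodes, so $\langle y\rangle=1$ and $\langle yh\rangle=\rho$. Eq. (3) gives $\pi_i=\rho y_i(1+r_i)$, and

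$$y_i(t+1)-y_i(t)=\frac{y_ir_i}{\tau_{t+1}}+\frac{\xi_i}{n_{t+1}},\qquad r_i=\frac1\mu\sum_{j\ne i}y_j(y_j-y_i)\kappa_{ij}. \tag{7}$$

*Moments.* Symmetrizing in $i$ and $j$ shows that $\sum_iy_i^pr_i\le0$ for $p\ge1$. The increment (7) equals $(I_i-\rho y_i)/n_{t+1}$. Its numerator has modulus at most 1 and conditional second moment at most $\pi_i+\rho y_i$. The conditional mean increments of $\langle y^2\rangle$ and $\langle y^3\rangle$ are therefore at most

$$\frac{2\rho}{n_{t+1}^2}\qquad\text{and}\qquad\frac{6\rho\langle y^2\rangle}{n_{t+1}^2}+\frac{2\rho}{n_{t+1}^3}.$$

Since $\sum_{t\ge t'}\rho/n_{t+1}^2\le1/n_{t'}$, summation and optional stopping give, for $t'\le t$,

$$E\langle y^2\rangle_t\le E\langle y^2\rangle_{t'}+\frac2{n_{t'}},\qquad E\langle y^3\rangle_t\le C,\qquad P\Big(\sup_t\langle y^3\rangle_t>K\Big)\le\frac CK , \tag{8}$$

where $C$ depends only on $\gamma$. We work until the first time that $\langle y^3\rangle>K$, and let $K\to\infty$ at the end. Before that time we also have $\langle y^2\rangle\le K$.

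*Drift.* By Cauchy–Schwarz, any $\mu$ nodes have total rate at most $N\sqrt{K\rho}$. Given the order of the rings, $T_{ij}$ is thus a sum of $\mu-1$ independent exponentials with rates between $N(1-\sqrt{K\rho})$ and $N$. It follows that

$$ET_{ij}^2=2\rho\varepsilon\,(1+O_K(\sqrt\rho)),\qquad ET_{ij}^3=O_K(\rho^2\varepsilon).$$

The integrand in eq. (3) lies between $u-(y_i+y_j)u^2$ and $u$. Hence $\kappa_{ij}=\rho\varepsilon[1+O_K(\sqrt\rho\,(1+y_i+y_j))]$, and

$$r_i=\varepsilon\big(\langle y^2\rangle-y_i\big)+O_K\big(\varepsilon\sqrt\rho\,(1+y_i)^2\big). \tag{9}$$

*Short times.* Two nodes are both selected only if both ring before $T_{ij}$. This has probability at most $y_iy_jET_{ij}^2=O_K(\rho^2y_iy_j)$. Recall also that $\varepsilon\le\rho/2$. While $k_i,k_j\le K'$, one step of $(k_i,k_j)$ is therefore within $O_{K,K'}(\rho^2)$, in total variation, of one step of two independent chains with jump probability $(k+a)/\tau_t$.

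The accumulated error $O(\rho^2t)$ tends to zero, and $P(k_i>K')\le\rho t/K'$. Each comparison chain is a Pólya urn. Its law is beta-binomial with parameters $(t;a,a/\rho-a)$, which is exactly the approximation of [1], and it tends to the Poisson mixture. Asymptotic independence of pairs and exchangeability of the nodes prove (i).

*Long times.* Suppose $s<\infty$. Fix a large $\sigma$, put $t_1=\lceil\sigma/\rho\rceil$, and use the time variable $S=\sum_{t_1\le t'<t}\varepsilon/\tau_{t'+1}$. Its final value tends to $s$. Regard $y_i$ and $q=\langle y^2\rangle$ as step functions of $S$. Eqs. (7) and (9) give

$$y_i(S)=y_i(0)+\int_0^Sy_i(q-y_i)\,dS'+e_i(S).$$

The error $e_i$ has three parts.

- The martingale part has maximum of mean at most $2/\sqrt\sigma$, by Doob's inequality and $E\pi_i=\rho$.
- The remainder in eq. (9) contributes $O_K(\sqrt\rho)$ after averaging over $i$.
- The last, incomplete step contributes at most $\varepsilon y_i(K+y_i)/\tau_{t_1}\le1/\sigma$ for large $N$.

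Consequently $E\langle\sup|e_i|\rangle\le3/\sqrt\sigma+o(1)$.

Without the error the equation is logistic, with solution

$$\hat y_i(S)=\frac{y_i(0)\,c'(S)}{1+y_i(0)\,c(S)},\qquad c(0)=0,\quad c'(S)=\exp\int_0^Sq . \tag{10}$$

With $\phi=q-y_i-\hat y_i\le K$, variation of constants gives

$$y_i(S)-\hat y_i(S)=e_i(S)+\int_0^S\phi\, e_i\exp\Big(\int_{S'}^S\phi\Big)dS'.$$

Using $|\phi|\le2K-\phi$, we obtain $|y_i-\hat y_i|\le(2+2KSe^{KS})\sup|e_i|$. Therefore $\langle\sup|y_i-\hat y_i|\rangle\to0$ in probability as $N\to\infty$ and then $\sigma\to\infty$.

In this limit $\langle y\rangle=1$ forces $\langle\hat y\rangle\to1$ uniformly in $S$. Integrating over $S$ gives

$$\big\langle\ln\big(1+y(0)c(S)\big)\big\rangle-S\to0 .$$

By (i), the empirical law of $y_i(0)$ tends to that of $G$. Its second moment is at most $K$, and $c$ and $c'$ are bounded. At the final time, $c$ therefore tends to the root in eq. (6), and $c'$ tends to $1/E[G/(1+cG)]$. Eq. (10) now proves (ii) for finite $s$.

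For $s=\infty$, apply the first bound in (8) with $t'$ chosen so that $s_{t'}\to s_0\in(0,\infty)$. The third-moment bound justifies passing to the limit, so $\limsup E\langle y^2\rangle_t\le EX_{s_0}^2$. Now $EX_{s_0}=1$, and $X_{s_0}\le1/E[cG/(1+cG)]$, which tends to 1 as $s_0\to\infty$. Hence $E\langle(y-1)^2\rangle_t\to0$. This completes the proof of Result 1.

## From the beta distribution to equal degrees

After rescaling by the mean degree, the beta law of [1] tends to $X_0=G$. For $s>0$ the variable $X_s$ is bounded, so it differs from $G$. Under the assumptions of Result 1, *the approximation of [1] is therefore asymptotically correct if and only if*

$$(\mu-1)\ln(1+\gamma\mu t/N)=o(N).$$

The behaviour with replacement is different. The short-time comparison still holds, and $y_i$ is now a martingale with $E(y_i(t)-y_i(t_1))^2\le1/\sigma$. Result 1 then holds with $X_0$ in place of $X_s$ at all times. The breakdown is thus caused entirely by the exclusion of multiple edges.

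For $0<s<\infty$, $X_s$ is a constant multiple of $cG/(1+cG)$, whose density is

$$f(y)=\frac{\zeta^a}{\Gamma(a)}\,\frac{y^{a-1}}{(1-y)^{a+1}}\exp\Big(-\frac{\zeta y}{1-y}\Big),\qquad 0<y<1,\quad\zeta=\frac ac . \tag{11}$$

With $r=y/(1-y)$, the derivative $f'$ has the sign of $-\zeta r^2+(a+1-\zeta)r+a-1$.

For $\gamma<1$ there is always a single interior mode. For $\gamma\ge1$ the density is decreasing exactly when $\zeta\ge\zeta_*=(\sqrt2-\sqrt{1-a})^2$, that is, when

$$s\le s_*=E\ln(1+aG/\zeta_*).$$

Beyond $s_*$ an interior mode appears. For $\gamma>1$ it coexists with the divergence at zero, so the limiting density is bimodal.

## Stationary states

We now fix $N$, allow any $\alpha>0$, and classify the zeros of $F$ in $D$. A zero has a support of $m\ge\mu$ nodes. We call it *uniform* if its nonzero coordinates all equal $\mu/m$. Every uniform point is a zero, and for $m=\mu$ there is no other. We therefore restrict $F$ to a support of size $m>\mu$, on which $0<x_i<1$.

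At a zero, $h_i=x_i^{1-\alpha}$. For $\alpha\le1$, eq. (3) shows that all zeros are uniform. For $\alpha>1$ we prove that *there are finitely many zeros, and every non-uniform one is linearly unstable within its support.*

*One exceptional node.* For weights $(w,1,\dots,1)$, node 1 is omitted with probability $1/Q(w)$, where $Q(w)=\prod_{l=m-\mu}^{m-1}(1+w/l)$. Also $\pi_2=(\mu-\pi_1)/(m-1)$. For $w=e^v$, the function $\psi(v)=\ln(\pi_1/\pi_2)$ satisfies $\psi(0)=0$ and

$$\psi'(v)=\frac{w}{Q-1}\cdot\frac{\mu Q'}{(\mu-1)Q+1}. \tag{12}$$

The first factor strictly decreases, because $Q$ is strictly convex and $Q(0)=1$. The second does not increase, because concavity of $Q^{1/\mu}$ gives

$$\frac{Q''}{Q'}\le\frac{(\mu-1)Q'}{\mu Q}\le\frac{(\mu-1)Q'}{(\mu-1)Q+1}.$$

So $\psi$ is strictly concave.

The line $x_2=\dots=x_m$ is invariant under $\dot x=F(x)$. On it, $v=\alpha\ln(x_1/x_2)$ obeys $\dot v=\alpha(\pi_2/x_2)(e^{\psi(v)-v/\alpha}-1)$. A zero on this line therefore has the eigenvalue $\alpha\psi'(v)-1$. If $v<0$, concavity gives $\psi'(v)>\psi(v)/v=1/\alpha$, so the zero is unstable.

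At the uniform point, permutation symmetry makes the Jacobian a scalar on the space $\sum_i z_i=0$. That scalar is $\alpha\lambda_m-1$, where

$$\lambda_m=\psi'(0)=\frac{m(m-\mu)}{\mu(m-1)}\sum_{l=m-\mu+1}^{m}\frac1l . \tag{13}$$

These formulas hold for all $\alpha>0$. Eq. (13) also defines $\lambda_\mu=0$.

*Three nodes.* Take any three nodes, with weights $w_1\le w_2\le w_3$ and total weight $W$. Among the other $m-3$ clocks, let $A(u)$, $B_1(u)$ and $B_2(u)$ be the probabilities that at most $\mu-3$, exactly $\mu-2$ and exactly $\mu-1$ have rung by time $u$. Note that $B_1(u)>0$ for $u>0$. With $q_l=e^{-w_lu}$, eq. (2) reads

$$h_1=\int_0^\infty q_1\big[A+B_1(q_2+q_3-q_2q_3)+B_2q_2q_3\big]du .$$

The coefficient of $B_1$ is a symmetric function of the three nodes minus $q_2q_3$. Thus $h_l=H(w_l)$ for $l=1,2,3$, with a single function

$$H(w)=\text{const}+H_0(w)-\int_0^\infty e^{-(W-w)u}B_1\,du,\qquad H_0(w)=\int_0^\infty e^{-wu}A\,du ,$$

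defined for $0<w<W$. It strictly decreases, so it is positive for $w\le w_3$. Write $g(w)=wH(w)$ and $\theta=w\,d/dw$. The key inequality is

$$\theta^2\ln g(w)<0\qquad\text{whenever }0<g(w)\le1 . \tag{14}$$

To prove it, put $P_k=\int_0^\infty A\,w^ku^{k-1}e^{-wu}du/(k-1)!$, so that

$$\theta H_0=-P_2/w,\qquad\theta^2H_0=(2P_3-P_2)/w .$$

We claim that $P_3\le P_2^{3/2}$. For $\mu=2$ both sides vanish. Otherwise $A$ is the survival function of an order statistic of independent exponentials. By the theorem of Birnbaum, Esary and Marshall [8], $-u^{-1}\ln A(u)$ is then nondecreasing.

We apply the standard single-crossing argument. Choose $r>0$ with $P_2=(w/(w+r))^2$. The difference $A(u)-e^{-ru}$ has zero integral against $ue^{-wu}$. It is nonnegative before some $u_0$ and nonpositive after it. Its integral against $u(u-u_0)e^{-wu}$ is thus nonpositive, which gives $P_3\le(w/(w+r))^3$, as claimed.

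Now $2P_3\le2P_2^{3/2}\le P_2+P_2^2$. The $B_1$ term of $H$ contributes negatively to both $\theta H$ and $\theta^2H$. Hence

$$\theta^2H<\theta^2H_0\le w(\theta H_0)^2\le w(\theta H)^2 .$$

If $0<wH\le1$, it follows that $H\theta^2H<(\theta H)^2$. This is eq. (14).

*Classification.* At a zero of $F$, the function $R(v)=\ln g(e^v)-v/\alpha$ vanishes at each $v_l=\ln w_l$. By eq. (14), $R''<0$ at every $v\le v_3$ where $R\le0$. Between two distinct zeros in this range, $R$ therefore has no nonpositive interior minimum. So $R$ is strictly positive between them, and $R'>0$ at the left one.

In particular, $R$ cannot have three such zeros, and the coordinates on the support take at most two values. If the lower value occurs at least twice, choose $w_1=w_2<w_3$. The direction $(1,-1,0,\dots,0)$ is then an eigenvector, with eigenvalue

$$\frac{d}{dx}\,g(x^\alpha)\Big|_{x_1}-1=\alpha R'(v_1)>0 .$$

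If the lower value occurs once, instability follows from eq. (12).

Finally, fix the split into low and high nodes. The ratio $r\in(0,1)$ of the two weights solves $\pi_{\rm low}/\pi_{\rm high}=r^{1/\alpha}$. The left side is rational in $r$, so it behaves as an integer power near 0. Since $0<1/\alpha<1$, there are no solutions near 0. By analyticity on $(0,\infty)$, there are finitely many in $(0,1)$. This completes the classification.

## From sublinear to superlinear attachment

**Result 2.** *Let $2\le\mu<N$, $\gamma>0$ and $\alpha>0$. Almost surely there is a set of $m\ge\mu$ bottom nodes, the core, such that $k_i/t\to\mu/m$ on the core and every other node receives finitely many edges. For $\alpha\le1$ the core contains all $N$ nodes. For $\alpha>1$, a given set of $m\ge\mu$ nodes is the core with positive probability if and only if $\alpha\lambda_m<1$.*

*Convergence.* For $\alpha\le1$ take $L=-|x|^2/2$. Then

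$$\nabla L\cdot F=-\frac1\mu\sum_{i<j}(x_i-x_j)(\pi_ix_j-\pi_jx_i).$$

By eq. (3), this continuous function is positive except at uniform points.

For $\alpha>1$ we use the expected-maximum potential of random utility theory [9],

$$L=\frac1\alpha E\max_{|J|=\mu}\sum_{i\in J}\ln(x_i^\alpha/E_i),$$

with independent standard exponentials $E_i$. The maximizing set is the selected set. Hence $\partial_iL=\pi_i/x_i=x_i^{\alpha-1}h_i$, which is bounded and Hölder continuous on $D$. Moreover $\nabla L\cdot F=\sum_i F_i^2/x_i\ge|F|^2$.

In both cases $L$ is bounded. By eq. (4), its increment is $\nabla L\cdot F/\tau_{t+1}$, plus a martingale increment of size $O(1/t)$, plus a summable error. Thus $\sum_t\nabla L\cdot F/\tau_{t+1}<\infty$ almost surely.

Since $x$ moves by $O(1/t)$ per step, each visit to a fixed positive distance from the zeros of $F$ adds at least a fixed amount to the tail of this sum. So $x(t)$ approaches the finite set of zeros, and converges to one of them.

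*Vanishing coordinates.* A sum of bounded, nonnegative, adapted terms is finite exactly when the sum of their conditional means is finite. Otherwise the ratio of the two sums tends to 1 [10]. We apply this to the increments of $\ln(k_j+a)$, whose conditional means are

$$\frac{\pi_j}{x_j\tau_t}\,(k_j+a)\ln\Big(1+\frac1{k_j+a}\Big).$$

Suppose that $x_j\to0$. For $\alpha<1$ we have $\pi_j/x_j\to\infty$. For $\alpha=1$, eq. (2) gives $\pi_j/x_j\to(m/\mu)\sum_{l=m-\mu+1}^m1/l>1$. In either case $k_j\to\infty$, and then $\liminf\ln k_j/\ln t>1$. This contradicts $k_j\le t$, and proves Result 2 for $\alpha\le1$.

For $\alpha>1$ we have $\pi_j/x_j\to0$, so $k_j+a=t^{o(1)}$. Then $\pi_j=O(x_j^\alpha)$ is summable, and node $j$ receives finitely many edges.

*Unstable zeros.* Given a set $\mathcal C$ of $m>\mu$ nodes and a time $t_0$, define the restricted process. It starts from the state at $t_0$ and uses the same random exponentials, but ignores the nodes outside $\mathcal C$. It agrees with the network as long as no outside node is selected. It obeys eq. (4) on $m$ nodes, with $\tau_t$ shifted by a constant. By the previous step, a limit with support $\mathcal C$ is excluded once it is excluded for all these restricted processes.

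Pemantle's theorem [11] concerns recursions of the form (4) with steps of order $1/t$, bounded noise and a $C^2$ field. It states that convergence to a linearly unstable interior zero has probability zero, provided that near this zero the conditional mean of $(\xi\cdot v)^+$ is bounded below uniformly over unit tangent vectors $v$. This condition holds here, because every $\mu$-subset of $\mathcal C$ has probability bounded below. All non-uniform zeros are thereby excluded, as are uniform zeros with $\alpha\lambda_m>1$.

*Differences of degrees.* The case $\alpha\lambda_m=1$ is not covered by linearization. Let $x^*$ be the uniform point on $\mathcal C$, and put $z=x-x^*$. The difference $d_t=x_i-x_j$ satisfies

$$d_{t+1}=\Big(1+\frac{\beta_{ij}}{\tau_{t+1}}\Big)d_t+\frac{\xi_i-\xi_j}{\tau_{t+1}},\qquad\beta_{ij}=\frac{\pi_i-\pi_j}{x_i-x_j}-1 . \tag{15}$$

The function $\beta_{ij}$ is analytic near $x^*$ and equals $\alpha\lambda_m-1$ there. Let $\Pi_t$ be the product of the factors in parentheses from a large starting time up to $t-1$. Then $Y_t=d_t/\Pi_t$ is a martingale.

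We claim that *if $\alpha\lambda_m>1/2$, then on the event $x\to x^*$ the martingale $Y_t$ almost surely has a nonzero limit.*

Choose a ball about $x^*$ on which $\beta_{ij}\ge-1/2+\delta$ for some $\delta>0$, and on which the noise variance is bounded below. After an exit from the ball, continue eq. (15) with the constant $\alpha\lambda_m-1$ and independent $\pm1$ noise. It suffices to treat this modified process for each starting time.

For $t'\ge t$, the ratio $\Pi_{t'}/\Pi_t$ is at least a constant times $(t'/t)^{-1/2+\delta}$, and it is bounded above for $t'\le2t$. Put $V_t=1/(t\Pi_t^2)$. The squared increments of $Y$ after time $t$ sum to at most $CV_t$. The conditional variance of $Y_\infty-Y_t$ is at least $V_t/C$. By Burkholder's inequality, its conditional fourth moment is $O(V_t^2)$. Cauchy–Schwarz now gives

$$P(Y_\infty\ne0\mid\mathcal F_t)\ge\frac{E[Y_\infty^2\mid\mathcal F_t]^2}{E[Y_\infty^4\mid\mathcal F_t]}\ge\text{const}>0,$$

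where $\mathcal F_t$ is the history up to time $t$. Lévy's zero–one law proves the claim.

*Critical exponents.* Let $\alpha\lambda_m=1$. By symmetry, $\beta_{ij}=b(z_i+z_j)+O(|z|^2)$, with the same constant $b$ for all pairs. Take $z=(-\delta,0,\delta,0,\dots,0)$. The quotient $(\beta_{23}-\beta_{12})/(2\delta)$ is the second divided difference of $\Phi(x)=g(x^\alpha)$. Letting $\delta\to0$ gives $b=\Phi''(\mu/m)/2$.

At $x=\mu/m$ we have $\Phi=x<1$ and $\Phi'=1$. Therefore $x\Phi''=\alpha^2\theta^2\ln g$, which is negative by eq. (14). So $b<0$.

Suppose that $x\to x^*$. By the claim, every difference eventually keeps its sign, so the ranking of the nodes freezes. Let $z_1\le z_2$ be the two lowest coordinates. Since $\sum_i z_i=0$ and $m\ge3$,

$$z_1+z_2\le\frac{m-2}{m-1}\,z_1\le-\text{const}\,|z| .$$

Thus $\beta_{12}\ge0$ eventually. The corresponding $\Pi_t$ is eventually nondecreasing, so $d_t=\Pi_tY_t$ stays away from zero. This contradicts $x\to x^*$.

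*Stable cores.* Let $\alpha>1$ and $\alpha\lambda_m<1$, and let $t_0$ be a large multiple of $m$. With positive probability the first $t_0$ top nodes attach only to $\mathcal C$ and give its nodes equal degrees. From then on, the first selection of an outside node occurs at time $t$ with probability $O(t^{-\alpha})$. These probabilities sum to $O(t_0^{1-\alpha})$, which settles the case $m=\mu$.

For $m>\mu$, choose a ball about $x^*$ that contains no other zero and on which $z\cdot F\le0$. For the restricted process, $|z|^2+C/t$ is a supermartingale until the exit from this ball. The exit probability is thus $O(1/t_0)$. For large $t_0$, with positive probability neither an exit nor an outside selection occurs, and the core is $\mathcal C$. This completes the proof of Result 2.

To read off the phase diagram, write

$$\lambda_m=\frac1\mu\sum_{l=0}^{\mu-1}\frac{m(m-\mu)}{(m-1)(m-l)} .$$

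The term $l=0$ increases with $m$. For $l\ge1$, the logarithmic derivative of each term is at least $\frac1{(m-\mu)(m-\mu+1)}-\frac1{m(m-1)}>0$. So $\lambda_m$ increases to 1, and the possible core sizes form an interval starting at $\mu$.

Size $m$ disappears at $\alpha=1/\lambda_m$. For $\mu=2$, the sizes $3$, $4$ and $5$ disappear at $8/5$, $9/7$ and $32/27$. The core has exactly $\mu$ nodes almost surely if and only if

$$\alpha\ge\frac{\mu^2}{(\mu+1)\sum_{l=2}^{\mu+1}1/l}.$$

This threshold grows like $\mu/\ln\mu$. By contrast, for $\mu=1$ every $\alpha>1$ produces a single winner [12].

## Width of the distribution

For $\alpha\le1$ all degrees grow as $\rho t$. Their spread follows the usual trichotomy for urns [5], with the exponent supplied by eq. (13).

**Result 3.** *Let $\alpha\le1$ and $\Lambda=\alpha\lambda_N$.*

- *If $\Lambda>1/2$, the variables $t^{-\Lambda}(k_i-\rho t)$ converge almost surely to finite, pairwise distinct limits.*
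- *If $\Lambda=1/2$, then $(k_i-\rho t)/\sqrt{t\ln t}$ tends in law to a centred Gaussian of variance $\rho(1-\rho)$.*
- *If $\Lambda<1/2$, then $(k_i-\rho t)/\sqrt t$ tends in law to a centred Gaussian of variance $\rho(1-\rho)/(1-2\Lambda)$.*

In eq. (15) we have $\Pi_t=t^{\Lambda-1+o(1)}$, so the increments of $Y_t$ are at most $t^{-\Lambda+o(1)}$. The martingale strong law gives $|z|\le t^{\max(\Lambda,1/2)-1+o(1)}$.

If $\Lambda>1/2$, this bound and $\beta_{ij}=\Lambda-1+O(|z|)$ show that $t^{1-\Lambda}\Pi_t$ has a positive limit. The first statement follows from the claim after eq. (15), since $k_i-\rho t=\tau_tN^{-1}\sum_j(x_i-x_j)$.

If $\Lambda\le1/2$, the deviation $\Delta_t=k_i-\rho t$ obeys

$$\Delta_{t+1}=(1+\Lambda/\tau_t)\Delta_t+\xi_i+O(|z|^2).$$

The last term contributes only $O(t^\Lambda)$ to $\Delta_t$. The conditional variance of $\xi_i$ tends to $\rho(1-\rho)$. The martingale central limit theorem then applies, with variance asymptotic to $\rho(1-\rho)t^{2\Lambda}\sum_{t'\le t}t'^{-2\Lambda}$. This proves the other two statements.

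For the linear kernel the width exponent does not depend on $\gamma$. As $N\to\infty$ at fixed $\rho$, $\lambda_N$ tends to $-(1-\rho)\ln(1-\rho)/\rho$, which crosses $1/2$ near $\rho=0.715$.

## Concluding remarks

We have determined the asymptotic degrees under parallel attachment to distinct nodes. For the linear kernel, fixed $\gamma$ and $\mu/N\to0$, the network passes through four stages:

a) At finite mean degree, the distribution is negative binomial.

b) At large mean degree with $s\to0$, it is the gamma limit of the beta law of [1].

c) At finite $s>0$, it is given by eq. (11), which becomes bimodal beyond $s_*$ when $\gamma>1$.

d) As $s\to\infty$, it concentrates at the mean degree.

For every finite $N$ the last stage is eventually reached, whatever the value of $\gamma$. Superlinear kernels instead select a core, whose possible sizes are fixed by eq. (13).

Result 1 is a weak limit, and we do not obtain a closed form at finite $N$ and $t$. The probabilities of the individual core sizes, and the time-dependent law when $\mu/N$ stays positive, are not determined here.

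## References

[1] F. Peruani, M. Choudhury, A. Mukherjee and N. Ganguly, *EPL* **79** (2007) 28001.

[2] M. Choudhury, N. Ganguly, A. Maiti, A. Mukherjee, L. Brusch, A. Deutsch and F. Peruani, *Phys. Rev. E* **81** (2010) 036103; arXiv:0811.0499.

[3] N. Ganguly *et al.*, Effect of attachment strategies on bipartite networks, *Eur. Phys. J. B* **86** (2013), doi:10.1140/epjb/e2013-30662-x.

[4] M.-R. Chen and C.-Z. Wei, *J. Appl. Probab.* **42** (2005) 964; M.-R. Chen and M. Kuba, *J. Appl. Probab.* **50** (2013) 1169.

[5] N. Lasmar, C. Mailler and O. Selmi, *J. Appl. Probab.* **55** (2018) 254; corrected version arXiv:1611.09090v6.

[6] M. Benaïm, O. Raimond and B. Schapira, *ALEA* **10** (2013) 767; arXiv:1208.6375.

[7] S. C. Kochar and R. Korwar, *Ann. Inst. Statist. Math.* **53** (2001) 631; Y. Yu, *Bernoulli* **18** (2012) 279.

[8] Z. W. Birnbaum, J. D. Esary and A. W. Marshall, *Ann. Math. Statist.* **37** (1966) 816.

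[9] D. McFadden, in *Structural Analysis of Discrete Data with Econometric Applications*, edited by C. F. Manski and D. McFadden (MIT Press) 1981.

[10] D. Freedman, *Ann. Probab.* **1** (1973) 910.

[11] R. Pemantle, *Ann. Probab.* **18** (1990) 698, Theorem 1.

[12] B. Davis, *Probab. Theory Relat. Fields* **84** (1990) 203.
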